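\documentclass[reprint, amsmath, amssymb, aps]{revtex4-2}

\newcommand{\nn}{\nonumber}
\newcommand{\qq}[1]{``#1''}
\newcommand{\eq}[1]{(\ref{eq:#1})}
\renewcommand{\d}{\text{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{\LARGE Photon time for the inhomogeneous universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

Counting the oscillations of light waves gives a frame-invariant time for which
homogeneous inflation has no beginning. We construct this time, and the
associated cosmic rest frame, for every globally hyperbolic metric with spatial
topology $\R^3$ or $T^3$. The inhomogeneities may be arbitrarily large. Single
waves develop caustics, but their phase averaged over directions always has a
timelike, locally Lipschitz gradient. The trajectories at rest therefore never
cross. Photon time is infinite along a trajectory precisely if the trajectory
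can influence an unbounded region of space. We prove that the universe is
eternal on all causal curves if it obeys local conditions for inflation, with
shear and vorticity allowed. The same holds for an expanding universe with a
non-singular extension obeying the null convergence condition. Unlike geodesic
time, photon time cannot end at a boundary which is removable in this sense.

\end{abstract}

\maketitle

Whether the universe has a finite age is a question about clocks. For proper
time the answer is known for a large class of models: a non-comoving geodesic
along which the averaged expansion rate is positive is incomplete towards the
past~\cite{BGV}. The role of inhomogeneities in this theorem has been examined
recently in refs.~\cite{K1,K2}. Proper time changes, however, under a Weyl
scaling $g_{\mu\nu}\to w^2g_{\mu\nu}$, which for theories with scalar fields is
only a change of variables, or of the \qq{metric frame}. Wetterich has therefore
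proposed to measure time by a number of oscillations~\cite{CWEU,CWPFF}. A
rapidly oscillating wave $\varphi=A\exp(iS)$ of mass $m(x)$ has a phase obeying
\begin{equation}
\label{eq:HJ}
g^{\mu\nu}\partial_\mu S\,\partial_\nu S+m^2=0\,,
\end{equation}
with signature $(-,+,+,+)$. Each drop of $S$ by $2\pi$ along a trajectory is one
tick. Following Rubakov and Wetterich~\cite{RW}, a clock is time complete
towards the past if it has ticked infinitely often. Clocks belong to the same
clock system if their readings are monotonic functions of each other and become
infinite together.

Two clock systems have been studied. Geodesic physical time, $\int
m\,\d\tau$~\cite{BST,CWEU,RW}, exists for all metrics. It is finite on generic
geodesics of an expanding de Sitter universe. The photon clock uses plane light
waves seen by comoving observers. For a flat Robertson-Walker metric it shows
conformal time $\eta$, and ref.~\cite{W} concludes from this that typical
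inflationary universes are eternal. Beyond conformally flat metrics this
conclusion lacks a definition of the clock. Both refs.~\cite{RW,W} single out
the cosmic rest frame for arbitrary inhomogeneous metrics as an open problem,
and suggest that an averaged metric may serve if the inhomogeneities are
moderate. We know of no later solution. There are three obstacles. Lensing
produces caustics, beyond which the phase is multivalued. No symmetry selects
the trajectories. Finally, there is no scale factor from which completeness
could be read off.

In this note we overcome all three by averaging the phases instead of the
metric. We establish four statements. Statement~(A) provides photon time and the
rest frame. Statement~(B) gives the exact criterion for time completeness.
Statements~(C) and~(D) show that two wide classes of universes without any
symmetry are eternal. As in refs.~\cite{RW,W}, the waves are test fields
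described by eq.~\eq{HJ}. No further approximation is made.

Let $(M,g)$ be smooth and globally hyperbolic. We fix a smooth spacelike Cauchy
surface $\Sigma$, which may be thought of as the present, with global
coordinates $\vec x\in\R^3$. For a spatial torus we pass to the covering space.
The waves of the clock are those with phase $\vec k\vec x$ on $\Sigma$. Some
input of this kind is unavoidable, since Minkowski space by itself has no
preferred rest frame. We will see below how little depends on it.

We write $J^\pm$ and $I^\pm$ for the causal and chronological future or past,
and $M^-=I^-(\Sigma)$ for the history of the universe. The following standard
facts will be used~\cite{ON}. The causal relation is closed, and
$J^+(p)\cap\Sigma$ is compact. A point of $J^+(p)$ outside $I^+(p)$ lies on a
light ray from $p$. A past-inextendible causal curve cannot stay in a compact
set. The boundary of the past of a set is an achronal topological hypersurface.
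We also use two theorems of Bernal and S\'anchez~\cite{BS}. A globally
hyperbolic space-time has a smooth function $t$ with timelike gradient whose
levels are Cauchy surfaces. Furthermore, each of its compact acausal spacelike
hypersurfaces with boundary is part of a spacelike Cauchy surface.

For an event $p\in M^-$ consider the part of present space which it can
influence,
\begin{equation}
\label{eq:K}
K(p)=J^+(p)\cap\Sigma\subset\R^3\,.
\end{equation}
We continue the phase to all of $M^-$ by the variational formula of
Hamilton-Jacobi theory~\cite{CS},
\begin{equation}
\label{eq:S}
S(p,\vec k)=\max_{\vec y\in K(p)}\vec k\vec y\,.
\end{equation}
\qq{Photon time} is defined by
\begin{equation}
\label{eq:T}
T(p)=-\av{S(p,\vec n)}\,,
\end{equation}
where the brackets denote the uniform average over unit vectors $\vec n$. In
geometrical terms, $-2T$ is the mean width of $K(p)$. The set $K(p)$ shrinks as
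$p$ moves along a causal curve towards the future, and it contracts to a point
when $p$ reaches $\Sigma$. Thus $T$ is negative and tends to zero at $\Sigma$.

In order to see that eq.~\eq{S} counts oscillations we relate it to light rays.
Label the future-directed rays from $p$ by $\omega\in S^2$. Each crosses
$\Sigma$ once and transversally, at a point $\vec y(p,\omega)$ which depends
smoothly on $p$ and $\omega$. The restriction of its momentum covector to
$\Sigma$ does not vanish. We normalize the momentum such that this restriction
is $\vec\xi\,\d\vec x$ with $|\vec\xi|=1$, and call $\kappa_\mu(p,\omega)$ the
momentum of the same ray at $p$. The pair $(\vec y,\vec\xi)$ fixes a
future-directed null momentum on $\Sigma$ and therefore determines the ray. For
arbitrary variations of $p$ and $\omega$ one has
\begin{equation}
\label{eq:contact}
\vec\xi\,\d\vec y=\kappa_\mu\,\d p^\mu\,.
\end{equation}
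Indeed, for a family of null geodesics with tangent $l$ and deviation vector $Z$
the product $g(l,Z)$ is constant along each ray, since its derivative is half
the variation of $g(l,l)=0$. Sliding the end point along the ray adds to $Z$ a
multiple of $l$, which does not contribute. Evaluating $g(l,Z)$ at both ends
gives eq.~\eq{contact}.

We will repeatedly need a local property of light cones. Let a ray from $p$
reach $\Sigma$ with momentum $\vec\xi$, and let a smooth curve in $\Sigma$ leave
the end point with velocity $\vec w$. Then
\begin{equation}
\label{eq:enter}
\vec\xi\vec w<0\ \Rightarrow\ \text{the curve enters $I^+(p)$ at once.}
\end{equation}
For a proof take $p'$ on the ray, in a convex neighborhood of the end point. The
squared geodesic interval from $p'$ vanishes at the end point, and its gradient
there is a positive multiple of the momentum. It becomes negative along the
curve, which therefore enters $I^+(p')\subset I^+(p)$. The argument applies to
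any spacelike hypersurface. It shows, in particular, that $K(p)$ is the closure
of $I^+(p)\cap\Sigma$.

Now let $\vec y$ realize the maximum in eq.~\eq{S}, with $k=|\vec k|>0$. It
cannot lie in the open set $I^+(p)$, and is therefore reached by a light ray
from $p$. By eq.~\eq{enter} every such ray has the property that $\vec\xi\vec
w<0$ implies $\vec k\vec w\leq0$. This requires
\begin{equation}
\label{eq:xi}
\vec\xi=\vec k/k\,.
\end{equation}
Hence exactly one ray from $p$ leads to each maximizing point, and it is a ray
of the wave $\vec k$.

The $j$-th crest of this wave consists of the rays which arrive on the plane
$\vec k\vec x=2\pi j$ with momentum~\eq{xi}. At any event on one of these rays
one has $S\geq2\pi j$. Conversely, we have just seen that an event with $S=2\pi
j$ lies on one of them. Along a timelike curve $S$ decreases strictly, since a
later set $K$ lies in the interior of an earlier one. The tick $S=2\pi j$ is
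therefore the last encounter of the trajectory with the $j$-th crest. Every
crest is counted once, however many images lensing produces. Counting all images
could only increase the number of ticks. Averaged over directions, the number of
periods between two events is $k\Delta T/2\pi$.

A single phase $S(p,\vec k)$ has kinks where two images compete. Our central
result is that the average removes them.

\emph{(A) For every metric of the class described above, photon time is
invariant under Weyl scalings and continuously differentiable on all of $M^-$.
Its gradient is timelike everywhere and locally Lipschitz continuous.}

Frame invariance is immediate, since $K(p)$ involves only the light cones. For
the other claims we work on a small coordinate ball $U$ with closure in $M^-$,
and use
\begin{equation}
\label{eq:Smax}
S(p,\vec k)=\max_{\omega\in S^2}\vec k\,\vec y(p,\omega)\,.
\end{equation}
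Consider $z=(p,\vec k)$ with $p\in U$ and $k<2$. The functions under the maximum
have uniformly bounded first and second derivatives with respect to $z$. Thus
$S$ is Lipschitz, and $S+C|z|^2$ is convex for a suitable constant $C$. It
follows that all second distributional derivatives of $S$ are locally finite
measures~\cite{EG}.

For fixed $p$ the function $S$ is convex and homogeneous in $\vec k$. It is
differentiable in $\vec k$ for almost all directions. Every maximizing $\vec y$
is a subgradient, so for these directions $\vec y$ is unique, and with it
$\omega$. A maximum of a compact smooth family which is attained only once is
differentiable, with the derivative of the maximizing member~\cite{CS}.
Equations~\eq{contact} and~\eq{xi} then yield
\begin{equation}
\label{eq:grad}
\partial_\mu S=k\,\kappa_\mu\,,\quad \partial^iS=y^i\,,
\end{equation}
where $\partial_\mu=\partial/\partial p^\mu$ and $\partial^i=\partial/\partial
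k_i$. In particular, $S$ solves eq.~\eq{HJ} for $m=0$ at these points. By
dominated convergence we obtain, for every $p$,
\begin{equation}
\label{eq:P}
P_\mu\equiv-\partial_\mu T=\av{\kappa_\mu}\,.
\end{equation}
Different directions $\vec n$ select different rays through $p$, by eq.~\eq{xi}.
Hence $P^\mu$ is an average of future-directed null vectors of which no two are
parallel. Such an average is timelike.

It remains to bound the second derivatives of $T$. The idea is that a jump of
the momentum at $p$ must be accompanied by a jump of the end point $\vec y$, and
that convexity limits the total amount of such jumps. Follow the ray with data
$(\vec y,\vec\xi)$ back to a given level of the Cauchy time $t$. Its position
and momentum there are smooth functions of $(t,\vec y,\vec\xi)$. Consequently
$\kappa_\mu$ is a Lipschitz function of $t(p)$, $\vec y$ and $\vec\xi$ on the
compact set of values that occur for $p\in\bar U$. We restrict $\vec k$ to the
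shell $1<k<2$. For any two points $z$, $z'$ with a unique maximum,
eqs.~\eq{xi} and~\eq{grad} imply
\begin{align}
\label{eq:lip}
&|\partial_\mu S(z)-\partial_\mu S(z')|\nn\\
&\quad\leq L\Big(|z-z'|+\sum_i|\partial^iS(z)-\partial^iS(z')|\Big)\,,
\end{align}
with a constant $L$. These points have full measure.

Let $z'$ differ from $z$ by a step $h$ in one of the seven coordinates,
$z^\alpha$. Divide eq.~\eq{lip} by $h$ and integrate against the modulus of a
test function. The difference quotient of $\partial^iS$ is an average of
translates of the measure $\partial_\alpha\partial^iS$, by distances at most
$h$. The limit $h\to0$ therefore gives an inequality between measures,
\begin{equation}
\label{eq:meas}
|\partial_\alpha\partial_\mu S|\leq
L\Big(1+\sum_i|\partial_\alpha\partial^iS|\Big)\,,
\end{equation}
where $1$ stands for the Lebesgue measure. We apply it twice. With
$z^\alpha=p^\nu$ it bounds $\partial_\nu\partial_\mu S$ by the mixed derivatives
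$\partial_\nu\partial^iS=\partial^i\partial_\nu S$. With $z^\alpha=k_i$ it
bounds the mixed derivatives by $\partial^i\partial^jS$. The last matrix is
positive semidefinite, so that its elements are bounded by its trace
$\Delta_kS$. Altogether,
\begin{equation}
\label{eq:key}
|\partial_\mu\partial_\nu S|\leq L'\,(1+\Delta_kS)\,.
\end{equation}

Choose a smooth radial function $\chi(\vec k)\geq0$ with compact support in the
shell and $\int\d^3k\,k\chi=1$, such that $T=-\int\d^3k\,\chi S$. For a test
function $f$ on $U$ we use eq.~\eq{key} and move the Laplacian onto $\chi$,
\begin{align}
\label{eq:bound}
\Big|\int\d^4p\,T\,\partial_\mu\partial_\nu f\Big|
&\leq L'\int\d^4p\,|f|\int\d^3k\,(\chi+S\Delta_k\chi)\nn\\
&\leq L''\int\d^4p\,|f|\,.
\end{align}
The last step only needs that $S$ is bounded. By duality the distributions
$\partial_\mu\partial_\nu T$ are bounded functions on $U$. Thus $T$ has a
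Lipschitz gradient, and statement~(A) is proven.

The cosmic rest frame can now be defined as the frame in which the mean wave
vector of the clock has no spatial part,
\begin{equation}
\label{eq:u}
u^\mu=\frac{P^\mu}{m_*}\,,\quad m_*^2=-g^{\mu\nu}P_\mu P_\nu>0\,.
\end{equation}
It is orthogonal to the spacelike surfaces of constant $T$, and its trajectories
are the same in all metric frames. Here the Lipschitz property matters. It
guarantees that exactly one trajectory passes through each event of $M^-$. The
trajectories at rest never cross, merge or split, however strong the lensing is.

This also connects the two clock systems of refs.~\cite{RW,W}. Under a Weyl
scaling $m_*$ changes to $m_*/w$, just as a particle mass. By eq.~\eq{u} the
function $-T$ solves eq.~\eq{HJ} with mass $m_*$. On any timelike curve the
reversed Schwarz inequality gives
\begin{equation}
\label{eq:calib}
\d T=-m_*u_\mu\,\d x^\mu\geq m_*\,\d\tau\,,
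\end{equation}
with equality only for motion along $u^\mu$. The trajectories at rest therefore
maximize $\int m_*\d\tau$ between any two of their points. In this variational
sense they are generalized geodesics, and photon time is their geodesic physical
time. The mass is supplied by the invariant mass of the light waves, and no
massive particle needs to exist.

Let us compare with other time functions. The cosmological time of
ref.~\cite{AGH} has in general points where it is not differentiable, which are
studied in ref.~\cite{MIN}. Times defined by the volume inside a light cone have
been shown to be continuously differentiable~\cite{CGM,GH}, and those proofs
also use the conservation of $g(l,Z)$. These functions depend on the metric
frame or on an auxiliary measure on space-time, and they do not count
oscillations. Closest in spirit to eq.~\eq{T} are the pseudo-Minkowskian
coordinates of asymptotically flat space-times, which are the lowest spherical
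harmonics of the cut of a light cone with null infinity~\cite{FN}. There a
multivalued cut is integrated over all its branches~\cite{KN}. We keep only the
outermost branch, and this provides the positive weights in eq.~\eq{P} and the
convexity in eq.~\eq{key}. Images of light cones on a three-manifold are also
the basis of the reference frames of ref.~\cite{MAR}.

For a flat Robertson-Walker metric with $\eta=0$ on $\Sigma$ the set $K(p)$ is a
ball of radius $|\eta|$. One recovers $S=\vec k\vec x-k\eta$, $T=\eta$ and the
comoving frame. More generally, let $J^-(\Sigma)$ be covered by coordinates
$\eta_0<\eta\leq0$, $\vec x\in\R^3$, with spacelike surfaces of constant $\eta$.
Denote by $c(\eta,\vec x,\vec n)$ the largest value of $\vec n\,\d\vec x/\d\eta$
over all causal directions. No signal advances faster than $c$, and the curve
following the maximizing direction advances exactly at this rate. Hence $S(p,\vec
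n)-\vec n\vec x$ lies between the time integrals of $\inf_{\vec x}c$ and
$\sup_{\vec x}c$. If $|c-1|\leq\beta(\eta)$ this yields
\begin{equation}
\label{eq:back}
|T-\eta|\leq\int_\eta^0\d\eta'\,\beta(\eta')\,.
\end{equation}
The use of the conformal time of a background metric, recommended in
ref.~\cite{W}, thereby acquires an error bound which holds beyond perturbation
theory.

We turn to the age of the universe. Let $\gamma$ be a past-inextendible causal
curve in $M^-$, and $K(\gamma)$ the union of the sets $K(p)$ for $p\in\gamma$.
We call the universe eternal if $T\to-\infty$ on every such curve. The surfaces
of constant photon time are then Cauchy surfaces, since every inextendible
causal curve crosses each of them once.

\emph{(B) Photon time is complete on $\gamma$ if and only if $K(\gamma)$ is
unbounded. More precisely, the diameter $D(p)$ of $K(p)$ obeys}
\begin{equation}
\label{eq:diam}
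\tfrac14D(p)\leq|T(p)|\leq\tfrac12D(p)\,.
\end{equation}

Indeed, the width $S(p,\vec n)+S(p,-\vec n)$ is at most $D$. It is at least
$D|\vec n\vec e|$, where $\vec e$ is the direction of a diameter. Averaging with
$\av{|\vec n\vec e|}=1/2$ gives eq.~\eq{diam}. Since the sets $K(p)$ grow
towards the past, the criterion follows. A finite age thus means that $\gamma$
has a bounded particle horizon. This property does not depend on the coordinates
on $\Sigma$, nor on the metric frame.

The clock system of ref.~\cite{W} carries over as well. Adding the waves with
$\pm k\vec n$ produces a standing wave, which oscillates as $\exp(-ikT_{\vec
n})$ with
\begin{equation}
\label{eq:Tn}
T_{\vec n}=-\tfrac12\big[S(p,\vec n)+S(p,-\vec n)\big]\,.
\end{equation}
On a timelike curve $T_{\vec n}$ and $T$ are continuous and strictly increasing,
and can be gauged to each other. The vectors $\vec k$ for which $|\vec k\vec y|$
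is bounded on $K(\gamma)$ form a linear subspace. It is all of $\R^3$ precisely
if $K(\gamma)$ is bounded. All standing waves therefore belong to the clock
system of $T$ on $\gamma$, except possibly for directions on one great circle.

For a particle with smooth mass $m(x)>0$ the variational formula reads
\begin{equation}
\label{eq:Sm}
S_m(p,\vec k)=\max_{\vec y\in K(p)}\big[\vec k\vec y+d_m(p,\vec y)\big]\,.
\end{equation}
Here $d_m$ is the largest value of $\int m\,\d\tau$ on causal curves from $p$ to
$\vec y$. It is the Lorentzian distance for the globally hyperbolic metric
$m^2g$, and hence finite and continuous. The set $K(p)$ varies continuously,
because the causal relation is closed and $K(p)$ is the closure of
$I^+(p)\cap\Sigma$. Thus $S_m$ is continuous. It decreases strictly along
timelike curves by the reversed triangle inequality. In the homogeneous case
eq.~\eq{Sm} gives the phase $\vec k\vec x+\int_\eta^0\d\eta'\sqrt{k^2+a^2m^2}$
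of refs.~\cite{RW,W}. With $\Theta(p)=\max_{\vec y}d_m(p,\vec y)$ one has in
general
\begin{equation}
\label{eq:massive}
\max\big(k|T|,\Theta\big)\leq\av{S_m(p,k\vec n)}\leq k|T|+\Theta\,.
\end{equation}
The upper bound follows by maximizing the two terms in eq.~\eq{Sm} separately.
For the lower bounds one either drops $d_m$, or inserts the point which realizes
$\Theta$ and uses $\av{\vec n}=0$. On a timelike curve with complete photon
time, the direction-averaged clocks for all masses and all $k>0$ belong to one
clock system.

How much does $T$ depend on the choice of the waves? Let $T'$ be constructed
from a second surface $\Sigma'$ with coordinates $\vec x\,'$. Suppose that the
coordinates of causally related points of $\Sigma$ and $\Sigma'$ differ by at
most $d$. Every future-inextendible causal curve from an event $p$ earlier than
both surfaces meets them in such a pair of points. Each of the sets $K(p)$,
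$K'(p)$ then lies within distance $d$ of the other, and
\begin{equation}
\label{eq:indep}
|T-T'|\leq d
\end{equation}
for the entire common past. For a torus universe a finite $d$ always exists, if
both surfaces are lifts of Cauchy tori and both coordinates have the same
periods. The reason is that the causally related pairs form a compact set modulo
the periods. For given periods photon time is then unique up to a bounded number
of ticks, even over an infinite history. A change of the periods is a linear map
of $\vec x$ and does not affect criterion~(B). For a torus, eternity is
consequently a property of the light cones alone.

We next show that inflation is eternal without homogeneity. Consider in some
metric frame a smooth future-directed unit timelike vector field $v^\mu$, for
example the flow of matter. It need not coincide with $u^\mu$. Assume that all
its world lines have infinite proper time towards the past. We label them by
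their position $\vec x$ on $\Sigma$ and measure proper time $\tau\leq0$ from
there. Then $J^-(\Sigma)$ carries the metric
\begin{equation}
\label{eq:thread}
\d s^2=-(\d\tau+A_i\d x^i)^2+q_{ij}\d x^i\d x^j\,,
\end{equation}
with positive definite $q_{ij}(\tau,\vec x)$. The field $A_i(\tau,\vec x)$
allows for vorticity. The acceleration is the Lie derivative of $v_\mu$ along
$v^\mu$, with components $\alpha_i=-\partial_\tau A_i$. For a Euclidean unit
vector $\vec e$ the quantity $\ell=(q_{ij}e^ie^j)^{1/2}$ measures the distance
between neighboring world lines.

\emph{(C) Suppose that for each $R$ there is a constant $C_R$ such that}
\begin{equation}
\label{eq:cond}
\ell\leq C_R\,(1+|\tau|)\,,\quad|\alpha_ie^i|\leq C_R
\end{equation}
\emph{for all $|\vec x|\leq R$, $\tau\leq0$ and $\vec e$. Then the universe is
eternal.}

For the proof take two points $\vec x$, $\vec y$ in the ball of radius $R$. Move
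along the straight line from $\vec y$ to $\vec x$, with direction $\vec e$ and
arc length $\lambda\leq2R$, and solve
\begin{equation}
\label{eq:ode}
\frac{\d\tau}{\d\lambda}=-A_ie^i-\ell\,,\quad\tau(0)=0\,.
\end{equation}
This is a past-directed null curve, which cannot return to $\Sigma$. Integrating
the bound on $\alpha_i$ shows that the right-hand side is bounded in modulus by
$C'_R(1+|\tau|)$. By Gronwall's inequality the solution exists on the whole
segment, with $|\tau|\leq\tau_R=\exp(2RC'_R)$. Prolonging the curve backwards
along the world line at $\vec x$, we find that $K(p)$ contains the whole ball
whenever $p$ has $|\vec x|\leq R$ and $\tau\leq-\tau_R$.

Assume now that $K(\gamma)$ lies in the ball of radius $R-1$. Since $\vec
x(p)\in K(p)$, the curve $\gamma$ stays at $|\vec x|\leq R-1$. It cannot remain
in the compact set $|\vec x|\leq R$, $-\tau_R\leq\tau\leq0$. It therefore
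reaches $\tau<-\tau_R$, and $K(\gamma)$ contains the ball of radius $R$. This
contradiction, together with~(B), proves statement~(C).

For a geodesic flow only the first condition~\eq{cond} is needed. It holds if
space expands in every direction, and it tolerates epochs of contraction. The
conclusion covers all causal curves, including the geodesics which are
incomplete by ref.~\cite{BGV}.

The freedom to choose the metric frame turns statement~(C) into a condition on
the usual parameters of inflation. In any frame, say the Einstein frame, let
$H=\nabla_\mu v^\mu/3$ be positive, and put $\epsilon=-v^\mu\partial_\mu H/H^2$.
Let $\sigma$ be the largest modulus of an eigenvalue of the shear, and $D_\mu$
the gradient projected orthogonally to $v^\mu$. Proper time may now be finite.
\emph{The universe is eternal if every world line has undergone infinitely many
$e$-folds, $\int H\d\tau=\infty$, and if}
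\begin{equation}
\label{eq:infl}
\epsilon+\frac{\sigma}{H}\leq1\,,\quad
|\alpha_\mu+D_\mu\ln H|\leq C_RH
\end{equation}
\emph{holds for $|\vec x|\leq R$ at all times more than $N_R$ $e$-folds before
$\Sigma$.} The constants $C_R$ and $N_R$ are arbitrary, and the norm is taken
with $g$.

To see this we pass to the frame $\hat g=H^2g$. Its proper time counts
$e$-folds, and
\begin{equation}
\label{eq:hat}
\hat\ell=H\ell\,,\quad\hat\alpha_\mu=\alpha_\mu+D_\mu\ln H\,.
\end{equation}
The first inequality~\eq{infl} gives
\begin{equation}
\label{eq:mono}
v^\mu\partial_\mu\ln\hat\ell\geq H(1-\epsilon)-\sigma\geq0\,,
\end{equation}
so that $\hat\ell$ stays bounded towards the past. The second gives
$|\hat\alpha_ie^i|\leq C_R\hat\ell$. The last $N_R$ $e$-folds form a compact
region, where everything is bounded. Hence eq.~\eq{cond} holds for $\hat g$. For
a Robertson-Walker metric eq.~\eq{infl} reduces to $\ddot a\geq0$, and we
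recover the result of ref.~\cite{W}. In general the shear may be of the order of
$H$, and no bound on the vorticity is imposed.

Neither bound in eq.~\eq{cond} can be relaxed by a power of $|\tau|$. For the
first one this is shown by the scale factor $a=(1-t)^{1+\delta}$, $\delta>0$,
for which conformal time is finite. For the second one consider, for $t<1$ and a
constant $H\geq0$,
\begin{align}
\label{eq:ex}
\d s^2&=-N^2\d t^2+e^{2H\tau}\d\vec x^{\,2}\,,\quad
\tau=\int_0^t\d t'N(t',r)\,,\nn\\
\ln N&=\psi\Big(\frac{r-1}{b}\Big)\ln\big(\dot b\,e^{Ht}\big)\,,\quad
b=(2-t)^{-\delta}\,.
\end{align}
Here $r=|\vec x|$ and $0<\delta\leq1$, while $\psi$ is smooth with support in
$[1/2,3/2]$ and $0\leq\psi\leq\psi(1)=1$. The coordinate speed of light
$Ne^{-H\tau}$ is bounded on compact intervals of $t$, so that $t=0$ is a Cauchy
surface. Each world line of constant $\vec x$ has $N=1$ at sufficiently early
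times, and hence infinite proper time. The flow has expansion rate $H$ and
neither shear nor vorticity. For $t\leq0$ one has $N\leq1$ and $\tau\geq t$. On
the sphere $r=1+b(t)$ the speed of light is then at most $\dot b$, and no signal
from inside can cross it. By eq.~\eq{diam} all events of $M^-$ with $r\leq1$
have $|T|\leq2$.

For $H=0$ the acceleration $\alpha_i=\partial_i\ln N$ of this example is bounded
by a constant times $(2-t)^{2\delta}$. If it does not vanish at time $t$, the
same world line has $N=1$ at all times $t'$ with $b(t')\geq3b(t)$. This implies
$2+|\tau|\geq3^{-1/\delta}(2-t)$. The acceleration thus grows at most as
$|\tau|^{2\delta}$, with $\delta$ as small as we like. For $H>0$ the example
carries a separate lesson. An everlasting de Sitter expansion at every point of
space does not by itself make the universe eternal. Some control of spatial
gradients is needed, which the homogeneous analysis cannot reveal.

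There is a second route to eternity, which needs no information about a flow of
matter. The geodesic incompleteness of the expanding de Sitter universe is
harmless, in the sense that this universe is part of a larger, complete one. We
show that the photon clock never stops in such a situation. Let us call $\Sigma$
expanding at large distances if there are arbitrarily large spheres $|\vec x|=R$
whose outgoing future-directed light fronts have everywhere positive expansion
$\theta$. A flat Robertson-Walker universe has $\theta=2H+2/(aR)$, and qualifies
whenever $H\geq0$.

\emph{(D) Suppose that in some metric frame $\Sigma$ is expanding at large
distances. Suppose that in this frame $M$ is the domain of dependence of
$\Sigma$ in a globally hyperbolic space-time $\hat M$, in which $\Sigma$ is
acausal. If $\hat M$ is null geodesically complete towards the past, and
$R_{\mu\nu}l^\mu l^\nu\geq0$ for all null vectors $l^\mu$, then $M$ is eternal.}

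The proof uses the focusing argument of Penrose~\cite{PEN}, applied to light
rays that run into a compact region as in ref.~\cite{BSM}. A related result of
Gao and Wald excludes particle horizons at late times for complete universes
with compact Cauchy surfaces, under an additional genericity
condition~\cite{GW}.

Assume that $K(\gamma)$ lies in a closed ball $B'$. Choose a larger closed ball
$B$ whose boundary has $\theta\geq\theta_0>0$. Extend $B$ to a spacelike Cauchy
surface $\hat\Sigma$ of $\hat M$, and let $E$ be the complement in $\hat\Sigma$
of the interior of $B$. From now on pasts refer to $\hat M$. Every
future-inextendible causal curve from a point of $\gamma$ meets $B'$, and it
crosses $\hat\Sigma$ only once. Thus $\gamma$ avoids $J^-(\hat\Sigma\setminus
B')$, and in particular $J^-(E)$. The set $J^-(E)$ is closed, because $E$ is a
closed subset of a Cauchy surface. Its boundary below $\hat\Sigma$,
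\begin{equation}
\label{eq:N}
\cN=\partial J^-(E)\cap I^-(\hat\Sigma)\,,
\end{equation}
is not empty, since the connected set $I^-(\hat\Sigma)$ contains points both
inside and outside $J^-(E)$.

A point of $\cN$ is joined to $E$ by a light ray, but by no timelike curve. By
eq.~\eq{enter} this ray must end on $\partial B$ as an outgoing normal ray. It
has no focal point of $\partial B$ between its ends, since otherwise a timelike
connection would exist~\cite{ON}. Followed towards the past, the outgoing normal
rays start with expansion at most $-\theta_0$. The Raychaudhuri equation gives
each of them a focal point within affine length $2/\theta_0$. By completeness
all segments of this length exist, and their union is compact. The set
$\cN\cup\partial B$ is the intersection of this union with $\partial J^-(E)$,
and is compact as well.

Project $\cN$ to $\hat\Sigma$ along a complete timelike vector field. The image
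lies in the interior of $B$, because points below $E$ belong to $I^-(E)$. It is
open, since the projection of an achronal hypersurface is continuous and
injective. It is closed in the interior of $B$, since $\cN\cup\partial B$ is
compact. Hence every flow line through the interior of $B$ meets $\cN$, within a
bounded range of its parameter. Beyond that point it lies in $J^-(E)$. The set
$J^-(\hat\Sigma)\setminus J^-(E)$ therefore has compact closure. It contains
$\gamma$, which must have a past end point $p_0$ in $\hat M$.

If $p_0$ were in $J^-(E)$, eq.~\eq{enter} would place it in the open set
$I^-(\hat\Sigma\setminus B')$. This set would then contain points of $\gamma$,
which is excluded. All future-inextendible causal curves from $p_0$ consequently
meet $B\subset\Sigma$. This means $p_0\in M$, whereas $\gamma$ was inextendible
in $M$. We conclude that $K(\gamma)$ is unbounded, which proves statement~(D).

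Statement~(D) applies to exact solutions of Einstein's equations without any
symmetry. By Friedrich's theorem~\cite{FRI}, all vacuum data on $S^3$ with
positive cosmological constant which are sufficiently close to de Sitter data
develop into null complete space-times $\hat M$. A rescaled metric $\Omega^2g$
extends smoothly to the spacelike future infinity $\Omega=0$. Take a nearby
spacelike graph over future infinity which touches it at a single point, such
that on the graph $\Omega\sim\rho^2$ at distance $\rho$ from this point.
Removing the point leaves an acausal surface $\Sigma\cong\R^3$. The flat slices
of de Sitter space have this form near their spatial infinity. Large spheres in
$\Sigma$ are small spheres around the removed point. Their physical expansion is
a positive multiple of $\tilde\theta-2l^\mu\partial_\mu\ln\Omega$, where
$\tilde\theta=O(\rho^{-1})$ is the expansion for the rescaled metric. The second
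term is positive and of order $\rho^{-2}$, so that $\Sigma$ is expanding at
large distances. Its domain of dependence is an inhomogeneous version of the
expanding de Sitter universe. It is eternal for every one of these nonlinear
perturbations. The condition of expansion cannot be dropped, as the contracting
half of de Sitter space shows.

This bears on the question, left undecided in ref.~\cite{RW}, of which clock
tells us whether a cosmological model is in need of repair. Geodesic physical
time can be finite although a perfectly regular extension exists. Finite photon
time is a more serious matter. It excludes an extension with the properties
listed in~(D), in every metric frame in which $\Sigma$ is expanding at large
distances.

Some limits of our results should be kept in mind. Plane waves require that
space, or its covering, is $\R^3$, and a spatial three-sphere is not covered.
The local direction of $u^\mu$ depends on the waves chosen, although
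eq.~\eq{indep} limits the accumulated effect on time. In an inhomogeneous
universe it need not agree with the rest frame of the microwave background. We
have not included the gravitational field of the waves themselves. Finally, (C)
and~(D) are sufficient conditions, and we do not claim that generic solutions of
a given inflationary model obey them.

In summary, the photon clock needs neither homogeneity nor a background metric.
The direction average of the phases of light waves defines a frame-invariant
time which remains regular through all caustics. Its gradient gives a cosmic
rest frame whose trajectories fill the past of the universe without crossing.
This time is infinite exactly on those curves which have no bounded particle
horizon. It is infinite on all causal curves for inhomogeneous inflation obeying
eq.~\eq{infl} over infinitely many $e$-folds, and for expanding universes with a
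non-singular extension in the sense of~(D).

\end{document}
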